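# Selection of invariant states by the stationary distributions of many-server queues with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary $GI/GI/N+G$ queue is studied as $N\to\infty$, allowing the fluid limit to have a continuum of invariant states. These states are indexed by an interval of waiting times. For every nonarithmetic service distribution with finite mean, the fluid-scaled stationary state is shown to be asymptotically a random invariant state. Its waiting time is that of an explicit Gaussian process reflected in the interval, and the same process describes the slow motion of the queue between invariant states. The limit law is truncated exponential when service times have finite variance. For service tails of index $\alpha\in(1,2)$ it is the stationary law of a reflected fractional Brownian motion with Hurst index $(3-\alpha)/2$, and for $\alpha=1$ it is carried by the two extreme invariant states. A necessary and sufficient condition for the existence of limits is obtained, together with an example in which there is no limit. This answers questions raised by Kang and Ramanan.

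## 1. Introduction

### 1.1. Description

In the $GI/GI/N+G$ queue, $N$ servers attend to impatient customers in order of arrival. Let the mean service time be $1$, and let the arrival rate be $N\lambda_N$, where $\lambda_N\to\lambda\ge1$. Kang and Ramanan [14] identified the invariant states of the fluid limit of this system. Each is determined by a waiting time $w$ that balances demand and capacity:
$$\lambda\,(1-G^r(w))=1,$$
where $G^r$ is the patience distribution. The solutions form an interval $[a,b]$. It has positive length when $G^r$ has a gap at the relevant quantile. At critical load this happens whenever patience times are bounded away from zero.

The fluid equations then say nothing about where in $[a,b]$ the queue is to be found. Sections 3.2 and 7.2 of [14] ask for a description of the stationary distribution and of the metastable behavior in this situation. They also ask for a method that decides whether a limit exists, and identifies it, without explicit formulas for the $N$-server system.

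These questions are answered here for every nonarithmetic service distribution with finite mean. Theorem 3.1 shows that the stationary virtual waiting time is asymptotically the reflection in $[a,b]$ of
$$t\mapsto(\lambda_N/\lambda-1)\,t+N^{-1/2}Z(t),$$
where $Z$ is an explicit Gaussian process with stationary increments. The rest of the measure-valued state is asymptotically a function of this waiting time. Theorem 3.2 identifies the resulting limits, which depend on the service distribution beyond its mean even though they are on the fluid scale. Theorem 3.3 shows that limits exist for all patience distributions and drifts exactly when the variance function of $Z$ is regularly varying.

### 1.2. Motivation and context

The fluid model was proposed by Whitt [26] and justified on finite time intervals in [15, 13]. Convergence of the stationary distributions to a unique invariant state is asserted in [14, Theorem 3.3]. Atar, Kang, Kaspi and Ramanan [2] observed that the proof there yields only a stationary, possibly random, fluid solution. They closed the gap when the invariant state is unique and the service hazard rate is decreasing, or bounded away from zero and infinity. Long and Zhang [17] obtained convergence of fluid solutions under a convexity or concavity condition on the renewal function. The case $a=b$ of Theorem 3.1 needs none of these conditions on the service distribution, but our main concern is the case $a<b$. The subcritical case $\lambda<1$, in which the invariant state is always unique, is not considered.

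For Poisson arrivals and exponential service, the selected law can be read from the formula of Baccelli and Hebuterne [3]. Brownian limits on long time scales appear in the nondegenerate slowdown regime of Atar [1], for exponential service, and in the work of He [12] on overloaded queues with growing patience times. Goldberg and Li [8] studied infinite-variance service in the Halfin–Whitt regime. That superpositions of heavy-tailed renewal processes lead to fractional Brownian motion is known from [25, 7], and this suggests the Hurst index found below. Reflected fractional Brownian motion and its exit probabilities have been studied in the physics literature [18, 9, 27].

Two difficulties must be overcome. First, the ages of the jobs in service must stay near equilibrium over times that can be of order $N$. This is deduced from a Liouville theorem for fluid solutions on the whole real line. Second, at critical load the servers idle, so the departures are not a superposition of renewal processes. With heavy tails, moreover, idleness in the distant past affects the present. We invert a work conservation identity to obtain an estimate in which the idleness bounds itself.

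### 1.3. Outline

Section 2 describes the model, and Section 3 states the results. Section 4 proves a local law of large numbers with an error bound. Section 5 analyzes the fluctuations over long times, and Section 6 completes the proofs. Section 7 contains examples.

### 1.4. Notation and terminology

We write $\bar F=1-F$ for a distribution function $F$, $m_{\rm L}$ for Lebesgue measure, and $\mathrm{TV}$ for total variation. A locally finite measure $\xi$ on $\mathbb R$ is identified with its cumulative function, normalized by $\xi(0)=0$. For any function, $\xi(s,t]=\xi(t)-\xi(s)$. If $\mu$ is a finite signed measure, then $\xi*\mu$ is defined by
$$(\xi*\mu)(s,t]=\int\xi(s-u,t-u]\,\mu(du).$$
For densities, $*$ denotes the usual convolution. Finite measures carry the weak topology, and càdlàg paths on $\mathbb R$ the Skorokhod topology. The letter $C$ denotes constants that do not depend on $N$. The superscript $(N)$ is usually omitted.

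## 2. Description of model and state dynamics

### 2.1. Model description and primitive data

The arrival times $\cdots<t_0\le0<t_1<\cdots$ form a stationary point process $E$ with intensity $N\lambda_N$. Customer $i$ has patience time $r_i$ with distribution $G^r$ and service time $S_i$ with distribution $G^s$. Both sequences are i.i.d., and they are independent of each other and of $E$. We abbreviate $G=G^s$.

Customer $i$ is offered a server at time $\tau_i=t_i+w_i$, and is served if and only if $\chi_i\doteq\mathbf 1\{r_i>w_i\}$ equals $1$. The first-come-first-served rule is
$$\tau_i=t_i\vee F_i,\qquad F_i\doteq\inf\big\{u:\#\{j<i:\chi_j=1,\ \tau_j+S_j>u\}<N\big\}.\tag{2.1}$$

A *stationary version* is a solution $(w_i)$ of (2.1) with two properties:

- the marked point process $(t_i,r_i,S_i,w_i)$ is stationary under time shifts;
- for each $i$, the marks $(r_j,S_j)_{j\ge i}$ are independent of $\mathcal F_i\doteq\sigma(E,(r_j,S_j,w_j)_{j<i})$.

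Suppose that arrivals are renewal and that the interarrival, service and patience distributions have densities and finite means. Then the two-sided extension of the stationary Markov process of [14, Theorem 4.9] is such a version. Our results hold for any choice of stationary versions.

### 2.2. State descriptor

The entries into service and the service completions are the point processes
$$K=\sum_i\chi_i\delta_{\tau_i},\qquad D=\sum_i\chi_i\delta_{\tau_i+S_i}.$$
As in [13], the age measure and the potential queue measure are
$$\nu_t=\sum_i\chi_i\mathbf 1\{\tau_i\le t<\tau_i+S_i\}\,\delta_{t-\tau_i},\qquad \eta_t=\sum_i\mathbf 1\{t_i\le t<t_i+r_i\}\,\delta_{t-t_i}.$$
Let $B(t)$ be the total mass of $\nu_t$, and let $I=N-B$ be the number of idle servers. The queue length is $Q(t)=\#\{i:t_i\le t<\tau_i\wedge(t_i+r_i)\}$, and $X=B+Q$.

The virtual waiting time is $V(t)=(F_{i+1}-t)^+$ for $t_i\le t<t_{i+1}$. We also use the number of waiting customers who will eventually be served:
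$$Y(t)=\sum_i\chi_i\mathbf 1\{t_i\le t<\tau_i\},\qquad y=Y/N.$$

By (2.1), $\tau_i$ is nondecreasing in $i$, $I\ge0$, and $I=0$ on each $[t_i,\tau_i)$. Customers arriving by time $t$ have $\tau_j\le t+V(t)$, and later ones have $\tau_j\ge t+V(t)$. Hence
$$K(t,t+V(t))\le Y(t)\le K(t,t+V(t)],\qquad K(t_i,\tau_i)\le Y(t_i)\le K(t_i,\tau_i].\tag{2.2}$$

**Lemma 2.1.** *For $s<t$,*
$$E(s,t]\wedge\inf_{u\in[s,t]}\{I(s)+D(s,u]+E(u,t]-1\}\ \le\ K(s,t]\ \le\ E(s,t]\vee D(s,t].$$

*Proof.* If $I(s)>0$, nobody is waiting at time $s$, so $K(s,t]\le E(s,t]$. If $I(s)=0$, then $K(s,t]-D(s,t]=B(s,t]\le0$. This gives the upper bound.

If $I>0$ throughout $(s,t]$, every arrival in this interval enters service at once. Otherwise let $u^*$ be the supremum of the zeros of $I$ in $(s,t]$, and choose a zero $u\in(s,u^*]$ with $E(u,u^*]\le1$. Then $K(s,u]=I(s)+D(s,u]$ and $K(u,t]\ge E(u^*,t]\ge E(u,t]-1$. ∎

### 2.3. Martingale decompositions

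Reveal the marks in the order $\dots,r_i,S_i,r_{i+1},\dots$, using the filtration $\mathcal F_i\subset\mathcal F_i\vee\sigma(r_i)\subset\mathcal F_{i+1}$. Since $w_i$ is $\mathcal F_i$-measurable, the following are sums of martingale differences:
$$M^r(s,t]=\sum_{s<t_i\le t}\big(\chi_i-\bar G^r(w_i)\big),\qquad m(t)=\sum_i\chi_i\mathbf 1\{\tau_i\le t\}\big(\mathbf 1\{S_i>t-\tau_i\}-\bar G(t-\tau_i)\big).$$
They satisfy
$$Y(s,t]=\sum_{s<t_i\le t}\bar G^r(w_i)+M^r(s,t]-K(s,t],\tag{2.3}$$
$$B(t)=\hat B(t)+m(t),\qquad \hat B(t)\doteq\int_{(-\infty,t]}\bar G(t-x)\,K(dx).\tag{2.4}$$
Decompositions like (2.4) are standard for many-server queues; see Reed [23].

By stationarity, $K$ has the same intensity $\kappa$ as the arrivals of served customers. The mean service time is $1$, so taking expectations in (2.4) gives
$$\kappa=N-\mathbb E I(0)\le N.\tag{2.5}$$
Finally, set $\tilde E(t)=E(t)-N\lambda_Nt$, $\tilde K(t)=K(t)-Nt$ and $M^s(t)=\int_0^tm(s)\,ds$.

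## 3. Assumptions and main results

### 3.1. Basic assumptions

**Assumption 3.1.** $G^r(0)=G^s(0)=0$, and $G^r$ has finite mean. The distribution $G^s$ has mean $1$ and is not concentrated on $d\mathbb Z$ for any $d>0$.

**Assumption 3.2.** $\lambda_N\to\lambda\ge1$ and $E^{(N)}(t)=E_0(N\lambda_Nt)$. Here $E_0$ is a simple stationary point process of unit intensity such that $\mathbb E|E_0(t)-t|^4\le Ct^2$ for $t\ge1$, and $n^{-1/2}(E_0(nt)-nt)$ converges weakly to a Brownian motion with variance parameter $c_a^2\ge0$.

Assumption 3.2 covers stationary renewal processes whose interarrival times have a finite fourth moment, with $c_a$ their coefficient of variation; see [10]. Both assumptions are in force throughout.

Let $p=1/\lambda$, $\gamma_N=\lambda_N/\lambda-1$, and
$$a=\inf\{w\ge0:\bar G^r(w)\le p\},\qquad b=\inf\{w\ge0:\bar G^r(w)<p\}.$$
Let $\nu_*(du)=\bar G^s(u)\,du$ and $\eta_*(du)=\bar G^r(u)\,du$ on $[0,\infty)$, and define
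$$\Psi(w)=\big(1+\lambda\eta_*[0,w],\ \nu_*,\ \lambda\eta_*\big).$$
In the setting of [14], $\Psi([a,b])$ is the invariant manifold of the fluid limit [14, Theorem 5.5].

**The Gaussian process.** Define $\sigma_0^2=pc_a^2+1-p$ and
$$c(t)=\int_0^\infty G(u)\bar G(u+t)\,du,\qquad v(t)=\sigma_0^2t+2\int_0^t(t-s)c(s)\,ds.\tag{3.1}$$
Let $Z$ be the continuous centered Gaussian process on $\mathbb R$ with stationary increments and $\operatorname{Var}Z(t)=v(|t|)$. It is the sum of a Brownian motion and the integral of an independent stationary process with covariance $c(|t|)$.

The function $c$ is continuous and nonincreasing, with $c(0)>0$. Thus $v$ is convex and $v'$ is concave, which gives
$$h^2v(t)\le v(ht)\le hv(t)\quad(0\le h\le1),\qquad v(t)\ge v(1)\,t\quad(t\ge1).\tag{3.2}$$
By Hoeffding's covariance identity, $2\int_0^\infty c=\operatorname{Var}S_1$, whether finite or not.

**The reflection map.** Suppose $a<b$. Let $\mathcal C$ be the set of continuous functions on $\mathbb R$ that are unbounded on $(-\infty,0]$. For $x\in\mathcal C$, define
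$$\Gamma x(t)=\sup\big\{z\in(a,b):\ u\mapsto x(t-u,t],\ u\ge0,\text{ reaches }z-a\text{ before }z-b\big\},\tag{3.3}$$
with $\sup\emptyset=a$. As recalled in Section 6.1, $\Gamma x$ is the unique solution on all of $\mathbb R$ of the two-sided Skorokhod problem for $x$ in $[a,b]$. Put
$$x_N(t)=\gamma_Nt+N^{-1/2}Z(t),\qquad W_N=\Gamma x_N.$$
The process $W_N$ is stationary. By time reversal, if $z\in(a,b)$ is not an atom of its law, then
$$\mathbb P(W_N(0)>z)=\mathbb P(x_N\text{ reaches }z-a\text{ before }z-b).\tag{3.4}$$
If $a=b$, put $W_N\equiv a$.

### 3.2. Main results

**Theorem 3.1.**

(1) *For every bounded continuous function $\Xi$,*
$$\mathbb E\,\Xi\Big(V^{(N)}(0),\frac{X^{(N)}(0)}N,\frac{\nu_0^{(N)}}N,\frac{\eta_0^{(N)}}N\Big)-\mathbb E\,\Xi\big(W_N(0),\Psi(W_N(0))\big)\to0.$$

(2) *Suppose that $a<b$, and that $T_N>0$ is such that*
$$v(T_N)/N+\gamma_N^2T_N^2\quad\text{is bounded away from }0\text{ and }\infty.\tag{3.5}$$
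*Then, for every bounded continuous functional $\Xi$ on path space,*
$$\mathbb E\,\Xi\big(V^{(N)}(T_N\,\cdot)\big)-\mathbb E\,\Xi\big(W_N(T_N\,\cdot)\big)\to0.$$

A sequence satisfying (3.5) always exists, and no condition is imposed on the rate at which $\lambda_N\to\lambda$.

For $H\in[1/2,1]$, let $Z_H$ be fractional Brownian motion with variance $|t|^{2H}$. In particular, $Z_1(t)=tZ_1(1)$. Write $W_{H,\beta}=\Gamma(t\mapsto\beta t+Z_H(t))$.

**Theorem 3.2.** *Suppose that $a<b$.*

(1) *Let $\sigma^2\doteq\sigma_0^2+\operatorname{Var}S_1<\infty$ and $N\gamma_N\to\beta\in\mathbb R$. Then $V^{(N)}(N\,\cdot)$ converges weakly to the stationary reflected Brownian motion in $[a,b]$ with drift $\beta$ and variance $\sigma^2$. The limit of $V^{(N)}(0)$ has density proportional to $e^{2\beta w/\sigma^2}$ on $[a,b]$.*

(2) *Let $\bar G^s$ be regularly varying with index $-\alpha$, where $\alpha\in[1,2]$. Put $H=(3-\alpha)/2$ and $T_N=v^{-1}(N)$, and suppose $\gamma_NT_N\to\beta\in\mathbb R$. Then $T_N=N^{1/(3-\alpha)+o(1)}$ and*
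$$V^{(N)}(T_N\,\cdot)\Rightarrow W_{H,\beta}.$$
*If $\alpha=1$, the limit is constant in time. It equals $b$ with probability $\Phi(\beta)$ and $a$ otherwise, where $\Phi$ is the standard normal distribution function. If $\alpha\in(1,2)$ and $\beta=0$, then as $\varepsilon\downarrow0$,*
$$\mathbb P(W_{H,0}(0)\le a+\varepsilon)=\mathbb P(W_{H,0}(0)\ge b-\varepsilon)=\varepsilon^{(\alpha-1)/(3-\alpha)+o(1)}.\tag{3.6}$$

(3) *If $\gamma_Nv^{-1}(N)\to+\infty$, then $V^{(N)}(0)\to b$ in probability. If $\gamma_Nv^{-1}(N)\to-\infty$, then $V^{(N)}(0)\to a$ in probability.*

Thus, with finite variance, adding a bounded number of servers changes the stationary law on the fluid scale. With tail index $\alpha\in(1,2)$, the corresponding number is $N^{(2-\alpha)/(3-\alpha)+o(1)}$. The exponent in (3.6) is less than $1$, so the law accumulates near both extreme invariant states. This exponent equals $(1-H)/H$, the value predicted for fractional Brownian exit probabilities in [18].

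**Theorem 3.3.** *Fix $G^s$, $E_0$ and $\lambda$, and suppose that stationary versions exist whenever $G^r$ has a density. The following are equivalent.*

(1) *The function $v$ is regularly varying at infinity.*

(2) *For every $G^r$ with a density, and every $(\lambda_N)$ for which $\gamma_Nv^{-1}(N)$ has a finite limit $\beta$, the laws of $V^{(N)}(0)$ converge.*

*In that case, when $a<b$, the limit is the law of $W_{H,\beta}(0)$, where $2H$ is the index of $v$.*

## 4. A local law of large numbers

### 4.1. Moment estimates

Two standard inequalities are used. Rosenthal's inequality [11] states that, for martingale differences $\xi_i$ with sum of conditional variances $\Lambda$,
$$\mathbb E\Big(\sum\xi_i\Big)^4\le C\,\mathbb E\Lambda^2+C\sum\mathbb E\xi_i^4.$$
The maximal inequality of [22] states that, if $\mathbb E|U_j-U_i|^4\le A(j-i)^2$ for $0\le i<j\le n$, then $\mathbb E\max_{j\le n}|U_j-U_0|^4\le CAn^2$.

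The maximal inequality and the monotonicity of $E_0$ give the bound below for $\tilde E$. The bound for $M^r$ then follows from Burkholder's inequality, since its quadratic variation is at most $E$:
$$\mathbb E\sup_{0\le s\le t}\big(|\tilde E(s)|^4+|M^r(s)|^4\big)\le CN^2t^2,\qquad t\ge1.\tag{4.1}$$

The summands of $m(t)$ are bounded by $1$, and their conditional variances sum to at most $\hat B(t)\le N+|m(t)|$. By (2.5), $\mathbb Em(t)^2\le\kappa\le N$. Rosenthal's inequality therefore gives
$$\mathbb Em(t)^4\le CN^2.\tag{4.2}$$

Define
$$\Delta_n=\sup_{0\le s\le1}|\tilde E(n,n+s]|+\int_n^{n+2}|m(s)|\,ds.$$
Since $\nu_*[0,1]\,K(n,n+1]\le\int_n^{n+2}\hat B(s)\,ds$, we have
$$K(n,n+1]\le C_0(N+\Delta_n),\qquad\|\Delta_n\|_4\le C\sqrt N.\tag{4.3}$$

### 4.2. A Liouville theorem

Call a measure $\mu$ on $\mathbb R$ *translation bounded* if $\sup_t\mu(t,t+1]<\infty$. For such a measure,
$$\mu\le\mu*G\quad\Longrightarrow\quad\mu*G^{*n}\uparrow\theta m_{\rm L}\ \text{ for some constant }\theta\ge0.\tag{4.4}$$
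Indeed, the increasing limit $\mu_\infty$ is translation bounded and satisfies $\mu_\infty=\mu_\infty*G$. The Choquet–Deny theorem [6] states that, for nonarithmetic $G$, every bounded continuous solution of $h=h*G$ is constant. Applied to mollifications of $\mu_\infty$, it shows that $\mu_\infty$ is translation invariant.

**Proposition 4.1.** *Let $K'$ be a translation bounded measure. Put $D'=K'*G$ and $B'(t)=\int_{(-\infty,t]}\bar G(t-x)K'(dx)$. Suppose that $B'\le1$ a.e., and that for all $s<t$ outside a Lebesgue null set,*
$$\lambda(t-s)\wedge\inf_{u\in[s,t]}\{1-B'(s)+D'(s,u)+\lambda(t-u)\}\le K'(s,t]\le\lambda(t-s)\vee D'(s,t].\tag{4.5}$$
*Then $K'=m_{\rm L}$.*

*Proof.* The upper bound gives $K'\le\lambda m_{\rm L}+(D'-\lambda m_{\rm L})^+$ as measures. Hence $\mu=(K'-\lambda m_{\rm L})^+$ satisfies $\mu\le\mu*G$. By (4.4), $K'$ has a bounded density $k$. Then $D'$ has density $k*G$, and $B'=k*\nu_*$.

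Divide the lower bound in (4.5) by $t-s$ and let $t\downarrow s$. This shows that $k\ge\lambda\wedge(k*G)$ a.e., and that $k\ge\lambda$ a.e. on $\{B'<1\}$. Since $\lambda\ge1$, the function $g=(1-k)^+$ satisfies
$$g\le g*G\ \text{ a.e.},\qquad B'=1\ \text{ a.e. on }\{g>0\}.$$
By (4.4), $g*G^{*n}\uparrow\theta$ a.e. for some $\theta\in[0,1]$.

Suppose that $\theta>0$. The function $f=\theta-g$ is nonnegative, and $f*G^{*n}\to0$ boundedly a.e. On $\{g>0\}$ we have $k=1-\theta+f$ and $B'=1$. On $\{g=0\}$ we have $f=\theta$. Since $k$ is bounded, it follows that a.e.
$$k\le1-\theta+Cf,\qquad B'\ge1-f/\theta.$$
Consequently
$$1-f/\theta\le k*\nu_*\le1-\theta+Cf*\nu_*.$$
Convolving with $G^{*n}$ and letting $n\to\infty$ gives $\theta\le0$, a contradiction.

Thus $k\ge1$ a.e. Together with $k*\nu_*\le1$, this forces $k=1$ a.e. ∎

### 4.3. Uniformity of the entries into service

For $\ell>0$, let
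$$\omega_\ell(t)=N^{-1}\sup_{0\le u\le\ell}|\tilde K(t,t+u]|.$$
By (2.2),
$$|y(t)\wedge\ell-V(t)\wedge\ell|\le\omega_\ell(t),\qquad|y(t_i)\wedge\ell-w_i\wedge\ell|\le\omega_\ell(t_i).\tag{4.6}$$

**Proposition 4.2.** *For all $\varepsilon,\ell>0$ there is a constant $C$ such that*
$$\mathbb E\Big(\sup_{0\le t\le T}\omega_\ell(t)-\varepsilon\Big)^+\le CTN^{-2},\qquad T\ge1.$$

*Proof.* For $t\in[n,n+1]$ we have $\omega_\ell(t)\le2\omega_{\ell+1}(n)$. By stationarity, it therefore suffices to show that $\mathbb E(\omega_\ell(0)-\varepsilon)^+\le CN^{-2}$ for all $\varepsilon$ and $\ell$. Let
$$\Delta=\sum_{n\in\mathbb Z}\big(\bar G(|n|/2)+2^{-|n|}\big)\Delta_n.$$
By (4.3), $\|\Delta\|_4\le C\sqrt N$ and $\omega_\ell(0)\le C(1+\Delta/N)$.

We claim that for some $\delta>0$ and all large $N$, almost surely, $\Delta\le\delta N$ implies $\omega_\ell(0)\le\varepsilon$. Given the claim,
$$\mathbb E(\omega_\ell(0)-\varepsilon)^+\le C\,\mathbb E[1+\Delta/N;\ \Delta>\delta N]\le C\,\mathbb E(\Delta/N)^4\le CN^{-2}.$$

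If the claim fails, there is a sequence of realizations, with $N\to\infty$, for which $\Delta/N\to0$ and $\omega_\ell(0)>\varepsilon$. Along a subsequence, $E/N\to\lambda m_{\rm L}$ and $m/N\to0$ a.e. By (4.3), we may also assume that $K/N$ converges vaguely to a translation bounded measure $K'$. Define $B'$ and $D'$ as in Proposition 4.1.

For fixed $t$ and large $n_0$, the contribution of $(-\infty,-n_0]$ to $\hat B(t)/N$ is at most
$$C_0\sum_{n>n_0}\bar G(n/2)+C_0\Delta/N.$$
Hence $\hat B(t)/N\to B'(t)$ outside a countable set of times. It follows that $B/N\to B'$ a.e., and so $B'\le1$ a.e.

We have $D(s,t]=K(s,t]-B(s,t]$, and the same identity holds for $D',K',B'$. Therefore $D/N\to D'$ vaguely. Passing to the limit in Lemma 2.1 yields (4.5), so $K'=m_{\rm L}$. Monotone functions that converge to a continuous limit converge locally uniformly. Thus $\omega_\ell(0)\to0$, a contradiction. ∎

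**Lemma 4.3.** *For an integrable function $f$ of bounded variation on $\mathbb R$, put $|f|_*=\int|f|+\mathrm{TV}(f)$. There is a sequence $\epsilon_N\to0$, not depending on $f$, such that*
$$\Big\|\int f\,dK\Big\|_2\le CN|f|_*,\qquad\mathbb E\Big|\int f\,d\tilde K\Big|\le\epsilon_NN|f|_*.$$
*The same bounds hold for $E$ and $\tilde E$.*

*Proof.* On a partition of mesh $h\le1$, the suprema of $|f|$ over the cells sum to at most $|f|_*/h$. Taking $h=1$ and using (4.3) gives the first bound. Approximating $f$ by a constant on each cell and using (2.5) gives
$$\mathbb E\Big|\int f\,d\tilde K\Big|\le\big(h^{-1}\mathbb E|\tilde K(h)|+2Nh\big)|f|_*.$$
Apply Proposition 4.2 and then let $h\downarrow0$. For $E$, use (4.1) instead. ∎

**Lemma 4.4.** *For all $\varepsilon,U>0$,*
$$\mathbb P\big(a-3\varepsilon\le y(t)\le b+3\varepsilon\text{ for all }|t|\le U\big)\to1.$$

*Proof.* Fix $U'>U$ and $\ell=b+2\varepsilon$. Uniformly on $[-U',U]$, the processes $\tilde E/N$, $M^r/N$, $\tilde K/N$ and $\omega_\ell$ are $o_{\mathbb P}(1)$, and so are the jumps of $y$.

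When $\omega_\ell\le\varepsilon$, (4.6) shows that $y(t_i)>b+2\varepsilon$ implies $w_i\ge b+\varepsilon$. Put $\delta=1-\lambda\bar G^r(b+\varepsilon)>0$. By (2.3),
$$y(s,t]\le-\delta(t-s)+o_{\mathbb P}(1)$$
uniformly over intervals $(s,t]$ on which $y>b+2\varepsilon$. Taking $s\ge-U'$ as small as possible, we obtain
$$\sup_{|t|\le U}y(t)\le\max\{b+2\varepsilon,\ y(-U')-\delta(U'-U)\}+o_{\mathbb P}(1).$$
Every customer counted by $Y$ has unexpired patience, so $\mathbb Ey(-U')\le\lambda_N\int\bar G^r\le C$. Letting $N\to\infty$ and then $U'\to\infty$ proves the upper bound.

The lower bound needs proof only if $a>2\varepsilon$. It follows in the same way from $\lambda\bar G^r(a-\varepsilon)>1$ and $y(-U')\ge0$. ∎

## 5. Fluctuations on the long time scale

In this section $a<b$, and $T=T_N$ satisfies (3.5). Since $\gamma_N\to0$, (3.2) implies
$$T\to\infty,\qquad T\le CN,\qquad v(T)\le CN,\qquad|\gamma_N|T\le C.\tag{5.1}$$
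All estimates are for large $N$. Define
$$J(t)=\int_0^tI(s)\,ds,\qquad L(t)=J(t)+\sum_{0<t_i\le t}(\bar G^r(w_i)-p)^+,\qquad R(t)=\sum_{0<t_i\le t}(p-\bar G^r(w_i))^+,$$
and extend these to $t<0$ through their increments. Put
$$M=p\tilde E+M^r+M^s,\qquad\zeta=-(\tilde K+J+M^s).$$
Then (2.3) becomes
$$Y(0,t]=N\gamma_Nt+M(t)+\zeta(t)+L(t)-R(t).\tag{5.2}$$

The process $L$ increases only when $I>0$, in which case $Y=0$, or at arrivals with $w_i<a$. The process $R$ increases only at arrivals with $w_i\ge b$. Hence, by (4.6), on any interval where $\omega_\ell\le\varepsilon$ with $\ell>b+\varepsilon$,
$$dL\text{ is carried by }\{y\le a+\varepsilon\},\qquad dR\text{ is carried by }\{y\ge b-\varepsilon\}.\tag{5.3}$$
It remains to show that $\zeta$ is negligible and that $M$ is asymptotically Gaussian.

### 5.1. Bounds on the noise

Let $\varphi$ be bounded with compact support. Then $\int\varphi\,dM^s$ is a sum of martingale differences, whose $i$th term is $\chi_i\int_{\tau_i}^{\tau_i+S_i}\varphi$ minus its conditional mean. The conditional variances sum to
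$$\Lambda(\varphi)=\iint\varphi(s)\varphi(s')\,c_N(s\wedge s',|s-s'|)\,ds\,ds',$$
where
$$c_N(s,u)=\int_{(-\infty,s]}G(s-x)\bar G(s-x+u)\,K(dx).$$
The last integrand has Lebesgue integral $c(u)$ and variation at most $2\bar G(u)$. Moreover, for $t\ge1$,
$$\int_0^t\!\!\int_0^t(c+\bar G)(|s-s'|)\,ds\,ds'\le v(t)+2t\le Cv(t).$$
So if $|\varphi|\le\mathbf 1_{[0,t]}$ with $t\ge1$, Lemma 4.3 gives
$$\|\Lambda(\varphi)\|_2\le CNv(t),\qquad\mathbb E\Big|\Lambda(\varphi)-N\iint\varphi(s)\varphi(s')c(|s-s'|)\,ds\,ds'\Big|\le C\epsilon_NNv(t).\tag{5.4}$$

**Lemma 5.1.** *Each of the processes $\xi=\tilde E/N,\ M^r/N,\ M^s/N$ satisfies*
$$\mathbb E\sup_{0\le s\le t}|\xi(s)|^4\le C(t/T)^2,\qquad1\le t\le T.\tag{5.5}$$

*Proof.* For the first two processes, use (4.1) and $T\le CN$.

The summands of $M^s(t)$ are bounded by $t$. By Rosenthal's inequality, (5.4), (3.2) and (5.1),
$$\mathbb EM^s(t)^4\le CN^2v(t)^2+Ct^2Nv(t)\le CN^2v(t)^2\le CN^4(t/T)^2.$$
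The maximal inequality gives (5.5) along the integers. By (4.2), the oscillations within unit intervals add at most $CtN^{-2}\le C(t/T)^2$. ∎

### 5.2. Work conservation and the idleness estimate

**Lemma 5.2.** *For each $q\in(0,1/8]$ there are a signed measure $\Pi$ of total variation at most $4q$, not depending on $N$, and a stationary process $\hat e$ such that*
$$\zeta(t)=\big((J+M^s)*\Pi\big)(t)-\hat e(0,t].\tag{5.6}$$
*Moreover, for every $\varepsilon>0$,*
$$\mathbb E\Big(\sup_{0\le t\le T}|\hat e(t)|/N-\varepsilon\Big)^+\le CTN^{-2}.\tag{5.7}$$

*Proof.* Integrating (2.4) over $(0,t]$ gives the work conservation identity
$$\tilde K*\nu_*=-J-M^s.$$
Choose $\ell$ with $\nu_*(\ell,\infty)\le q$, and define
$$\mu=\nu_*(\ell,\infty)\,\delta_0-\nu_*|_{(\ell,\infty)},\qquad e(t)=\int_0^\ell\tilde K(t-u,t]\,\nu_*(du).$$
Since $\tilde K(-u,t-u]=\tilde K(t)-\tilde K(t-u,t]+\tilde K(-u,0]$, the identity becomes
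$$\tilde K-\tilde K*\mu=-J-M^s+e-e(0).\tag{5.8}$$

The measure $\mu$ has total variation at most $2q$. For processes with stationary increments, convolution with $\mu$ therefore multiplies the seminorm $\mathbb E\sup_{0\le t\le T}|\xi(0,t]|$ by at most $2q$. This seminorm is finite for every term of (5.8). Hence (5.8) can be inverted by a Neumann series, which gives (5.6) with
$$\Pi=\sum_{n\ge1}\mu^{*n},\qquad\hat e(t)=e(t)+\int e(t-u)\,\Pi(du).$$

Finally, $|\hat e(t)|/N\le\int\omega_\ell(t-u)\,\rho(du)$ for a deterministic measure $\rho$ of mass at most $2$. Thus (5.7) follows from Proposition 4.2 and stationarity. ∎

**Proposition 5.3.** *We have $\mathbb EL(T)+\mathbb ER(T)\le CN$ and $\mathbb E\sup_{0\le t\le T}|\zeta(t)|=o(N)$.*

*Proof.* Take $q=1/8$ in Lemma 5.2, and let $\varepsilon=(b-a)/10$. By Minkowski's inequality and stationarity, the process $\xi=(M+M^s*\Pi)/N$ satisfies (5.5).

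*Step 1: splitting the noise.* We construct a decomposition $\xi=\xi_1+\xi_2$ on $[0,T]$, with $\xi_2$ piecewise linear and $\xi_2(0)=0$, such that
$$\mathbb E\,\mathrm{TV}(\xi_2)\le C,\qquad\mathbb P(\sup|\xi_1|>2\varepsilon)\le C/T.\tag{5.9}$$

Choose $n_*$ with $1\le2^{-n_*}T<2$, and interpolate $\xi$ linearly between the multiples of $2^{-n_*}T$. By (5.5), the interpolation error exceeds $\varepsilon$ with probability at most $C2^{n_*}4^{-n_*}\le C/T$.

The interpolant is the sum of $t\xi(T)/T$ and dyadic tent functions. At level $n\le n_*$ there are $2^{n-1}$ tents with disjoint interiors, and each height $d$ satisfies $\mathbb Ed^4\le C4^{-n}$. Let $\varepsilon_n$ be proportional to $2^{-n/4}$, with $\sum_{n\ge1}\varepsilon_n=\varepsilon$. Let $\xi_2$ consist of the linear term and, for each $n$, the level-$n$ tents with $|d|>\varepsilon_n$.

The remaining tents sum to at most $\varepsilon$ in absolute value. Also,
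$$\mathbb E\,\mathrm{TV}(\xi_2)\le C+C\sum_n2^n4^{-n}\varepsilon_n^{-3}\le C.$$
This proves (5.9).

*Step 2: the bound on $L$.* Fix $\ell>b+\varepsilon$. Let $\Omega_0$ be the event that, throughout $[0,T]$,
$$|\xi_1|\le2\varepsilon,\qquad|\hat e|\le\varepsilon N,\qquad\omega_\ell\le\varepsilon.$$
By (5.9), (5.7), Proposition 4.2 and $T\le CN$, we have $\mathbb P(\Omega_0^c)\le C/T$. Define
$$z=y-\tfrac12(a+b)-\xi_1+\hat e/N.$$
By (5.2) and (5.6),
$$z(0,t]=\gamma_Nt+\xi_2(t)+N^{-1}\big((J*\Pi)(t)+L(t)-R(t)\big).$$

On $\Omega_0$, (5.3) shows that $dL$ is carried by $\{z\le-\varepsilon\}$ and $dR$ by $\{z\ge\varepsilon\}$. The process $z$ is absolutely continuous apart from the jumps of $L/N$ and $R/N$. These have size at most $1/N<\varepsilon$, so they do not cross zero. Applying the chain rule to $z^-=\max(-z,0)$ gives, on $\Omega_0$,
$$L(T)/N\le z^-(0)+|\gamma_N|T+\mathrm{TV}(\xi_2)+\mathrm{TV}(J*\Pi)/N,$$
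where variations are taken over $[0,T]$. On $\Omega_0$ we also have $z^-(0)\le b+\varepsilon$. By stationarity,
$$\mathbb E\,\mathrm{TV}(J*\Pi)\le\tfrac12\mathbb EJ(T)\le\tfrac12\mathbb EL(T).$$

On $\Omega_0^c$, use $L(T)\le NT+E(T)\le CNT+|\tilde E(T)|$. Together with (5.5), this gives $\mathbb E[L(T);\Omega_0^c]\le CN$. Altogether,
$$\mathbb EL(T)\le CN+\tfrac12\mathbb EL(T).$$
Since $\mathbb EL(T)$ is finite, it is at most $CN$.

*Step 3: the remaining bounds.* The served arrivals have intensity $\kappa$, so (2.5) yields
$$\mathbb ER(T)=\mathbb EL(T)+N\gamma_NT\le CN.$$
Now apply Lemma 5.2 with arbitrary $q$. By Step 2, (5.5) and (5.7),
$$\limsup_NN^{-1}\,\mathbb E\sup_{0\le t\le T}|\zeta(t)|\le Cq,$$
where $C$ does not depend on $q$. Let $q\downarrow0$. ∎

### 5.3. The Gaussian limit

By (3.2), (5.1) and Helly's theorem, every subsequence has a further subsequence along which
$$v(Tt)/N\to v_\infty(t)\ \ (t\ge0),\qquad\gamma_NT\to\beta,\qquad T/N\to\theta.\tag{5.10}$$
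The function $v_\infty$ is convex, $v_\infty(t)\le v_\infty(1)(t\vee t^2)$, and $v_\infty(1)+\beta^2>0$. By Kolmogorov's criterion, $N^{-1/2}Z(T\,\cdot)$ converges weakly to a continuous Gaussian process $Z_\infty$ with stationary increments and variance function $v_\infty$.

**Proposition 5.4.** *Along a subsequence satisfying (5.10), $M(T\,\cdot)/N\Rightarrow Z_\infty$.*

*Proof.* For fixed $h\in(0,1]$, Lemma 5.1 gives
$$\mathbb P\Big(\sup_{0\le s\le hT}|M(s)|>\varepsilon N\Big)\le Ch^2\varepsilon^{-4}.$$
With stationarity of the increments, this implies tightness and continuity of all limit points [4].

Let $\varphi$ be a step function supported in $(0,U]$, and put $\varphi_T=\varphi(\cdot/T)$. It suffices to identify the limit of $N^{-1}\int\varphi_T\,dM$. By Assumption 3.2, its arrival part converges to a centered normal variable with variance $pc_a^2\theta\int\varphi^2$.

The rest is a sum of martingale differences, in which the patience and service terms occur at different steps of the filtration. By Proposition 5.3, the conditional variances of the patience terms sum to
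$$\frac1{N^2}\sum_i\varphi_T(t_i)^2\,G^r(w_i)\bar G^r(w_i)=\frac{p(1-p)}{N^2}\int\varphi_T^2\,dE+O\Big(\frac{L(UT)+R(UT)}{N^2}\Big),$$
which tends in probability to $(1-p)\theta\int\varphi^2$. Combining this with (5.4) and (3.1), the total conditional variance tends in probability to
$$\operatorname{Var}\Big(\int\varphi\,dZ_\infty\Big)-pc_a^2\theta\int\varphi^2.$$

The martingale differences are bounded by $CT/N$, so Lindeberg's condition holds if $\theta=0$. If $\theta>0$, then $v(T)/T$ is bounded, and hence $\mathbb ES_1^2<\infty$. The patience terms are $O(1/N)$. Before division by $N$, the $i$th service term is at most $C(S_i+1)$ in absolute value. Also,
$$\int_{\mathbb R}\big(m_{\rm L}([x,x+u]\cap[0,UT])\big)^2\,dx\le UTu^2.$$
Consequently the expected Lindeberg sum at level $\varepsilon$ is at most
$$CN^{-2}\kappa T\ \mathbb E[S_1^2+1;\ S_1+1>\varepsilon N/C]\to0.$$

The martingale central limit theorem [11, Corollary 3.1] now applies, after truncating each sum to finitely many terms. Since $E$ is measurable with respect to every $\mathcal F_i$, the theorem also applies conditionally on any events in $\sigma(E)$ whose probabilities stay bounded away from zero. The martingale part is therefore asymptotically independent of the arrival part, and the result follows. ∎

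## 6. The limit of scaled stationary distributions

### 6.1. Reflection from the infinite past

The next lemma is an approximate form of the explicit formula for the two-sided Skorokhod map [16], and of the duality between reflection and exit problems [24].

**Lemma 6.1.** *Let $a<b$, $x\in\mathcal C$ and $\varepsilon\ge0$. Let $y,l_a,l_b$ be càdlàg on $[s_0,t]$, with $l_a,l_b$ nondecreasing. Suppose that $dl_a$ is carried by $\{y\le a+\varepsilon\}$, that $dl_b$ is carried by $\{y\ge b-\varepsilon\}$, and that all increments of $y-x-l_a+l_b$ are at most $\varepsilon$ in absolute value. Then, for $s\in[s_0,t]$,*
$$y(t)\ge\min\Big\{y(s)+x(s,t],\ b-\varepsilon+\inf_{u\in[s,t]}x(u,t]\Big\}-\varepsilon,\tag{6.1}$$
$$y(t)\le\max\Big\{y(s)+x(s,t],\ a+\varepsilon+\sup_{u\in[s,t]}x(u,t]\Big\}+\varepsilon.\tag{6.2}$$
*Suppose in addition that $a-\varepsilon'\le y\le b+\varepsilon'$ for some $\varepsilon'\ge\varepsilon$, and that $x$ oscillates by at least $2(b-a)$ on $[s_0,t]$. Then*
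$$|y(t)-\Gamma x(t)|\le\varepsilon+\varepsilon'.$$

*Proof.* If $l_b(s,t]=0$, then $y(t)\ge y(s)+x(s,t]-\varepsilon$. Otherwise there are times $u\in(s,t]$ with $y(u)\ge b-\varepsilon$ and $l_b(u,t]$ arbitrarily small. This proves (6.1), and (6.2) is symmetric.

Under the oscillation condition, the backward path in (3.3) reaches $z-a$ or $z-b$ within $[s_0,t]$, for every $z\in(a,b)$. By monotonicity in $z$, it reaches $z-a$ first if $z<\Gamma x(t)$, and $z-b$ first if $z>\Gamma x(t)$. In the first case, (6.1) at the exit time gives $y(t)\ge z-\varepsilon-\varepsilon'$. In the second case, (6.2) gives $y(t)\le z+\varepsilon+\varepsilon'$. ∎

Take $\varepsilon=\varepsilon'=0$. From any given time onward, $\Gamma x$ then agrees with every Skorokhod reflection of $x$ started far enough in the past. Thus $\Gamma x$ is continuous and is the unique solution on $\mathbb R$. Applying the lemma to the reflection of a nearby path shows that $\Gamma$ is continuous on $\mathcal C$ for locally uniform convergence.

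### 6.2. Proof of Theorem 3.1

*Part (2).* It suffices to work along a subsequence satisfying (5.10). Put $x_\infty(t)=\beta t+Z_\infty(t)$. Either its variance tends to infinity, or it is a nonzero linear function. Hence $x_\infty\in\mathcal C$ almost surely, and
$$W_N(T\,\cdot)=\Gamma(x_N(T\,\cdot))\Rightarrow\Gamma x_\infty.$$

By Propositions 5.3 and 5.4 and stationarity,
$$\hat x_N(t)\doteq\gamma_NTt+N^{-1}(M+\zeta)(Tt)\ \Rightarrow\ x_\infty(t)$$
as processes. By Skorokhod's representation theorem, we may place the queues on one probability space so that this convergence is almost sure and locally uniform.

Fix $U>0$ and $\varepsilon\in(0,1/4)$, and let $\ell=b+1$. Choose $U'>U$ and a finite partition of $[-U',U]$ so that the following holds with probability at least $1-\varepsilon$: the path $x_\infty$ oscillates by at least $2(b-a)$ on $[-U',-U]$, and by at most $\varepsilon$ on each cell of the partition.

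With probability tending to one, three further statements hold:

- $|\hat x_N-x_\infty|\le\varepsilon/2$ on $[-U',U]$;
- $\omega_\ell(T\,\cdot)\le\varepsilon$ on $[-U',U]$, by Proposition 4.2;
- $y(T\,\cdot)\in[a-\varepsilon,b+\varepsilon]$ at the partition points, by Lemma 4.4 and stationarity.

On these events, (5.2) and (5.3) allow Lemma 6.1 to be applied to $y(T\,\cdot)$ and $x_\infty$. First, (6.1) and (6.2) on each cell give $y(T\,\cdot)\in[a-3\varepsilon,b+3\varepsilon]$ throughout $[-U',U]$. The last assertion of the lemma then gives
$$\sup_{|t|\le U}|y(Tt)-\Gamma x_\infty(t)|\le4\varepsilon.\tag{6.3}$$
By (4.6), $|V-y|\le\varepsilon$ at the same times. Hence $V(T\,\cdot)\Rightarrow\Gamma x_\infty$, which proves part (2).

*Part (1).* If $a=b$, Lemma 4.4 and (4.6) show that $V(0)\to a$ in probability. If $a<b$, the preceding argument shows that $V(0)$ and $W_N(0)$ have the same limits along subsequences. In both cases, for fixed $U$,
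$$\sup_{|t_i|\le U}|w_i-V(0)|\to0\quad\text{in probability}.\tag{6.4}$$
For $a=b$ this follows from Lemma 4.4 and (4.6). For $a<b$ it follows from (6.3), (4.6), the continuity of $\Gamma x_\infty$ and $T\to\infty$.

Let $u\in(0,\infty]$. The variable $\nu_0[0,u]$ differs from $\int_{-u\le x\le0}\bar G(-x)K(dx)$ by a martingale sum of variance at most $N$. Lemma 4.3 therefore gives $\nu_0[0,u]/N\to\nu_*[0,u]$ in probability. The same argument with $E$ and $G^r$ gives $\eta_0[0,u]/N\to\lambda\eta_*[0,u]$. Since the limits are continuous in $u$, these convergences are uniform in $u$. In particular, $B(0)/N\to1$.

Fix $\varepsilon>0$. By (6.4), with probability tending to one, every customer arriving in $[-V(0)+\varepsilon,0]$ has $\tau_i>0$. Also with probability tending to one, some customer arrives in $[-V(0)-2\varepsilon,-V(0)-\varepsilon]$ and has $\tau_i<0$. Since $\tau_i$ is nondecreasing,
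$$\eta_0[0,V(0)-\varepsilon]\le Q(0)\le\eta_0[0,V(0)+2\varepsilon].$$
Thus the distance between $N^{-1}(X(0),\nu_0,\eta_0)$ and $\Psi(V(0))$ tends to zero in probability. Part (1) follows from the continuity of $\Psi$. ∎

### 6.3. Proof of Theorem 3.2

In each case it suffices to identify $x_\infty$.

For part (1), take $T=N$. Then $v(Nt)/N\to\sigma^2t$. The Brownian exit formula in (3.4) gives
$$\mathbb P(\Gamma x_\infty(0)>z)=\frac{\int_z^be^{2\beta w/\sigma^2}\,dw}{\int_a^be^{2\beta w/\sigma^2}\,dw}.$$

For part (3), take $T=1/|\gamma_N|$. By (3.2), $v(T)/N\to0$. So $x_\infty(t)=\pm t$, whose reflection is identically $b$ or $a$, respectively.

For part (2), observe that
$$G(u)\,\nu_*(t+u,\infty)\le c(t)\le\nu_*(t,\infty),\qquad u\ge0.$$
When the service variance is infinite, it follows that
$$v'(t)\sim2\int_0^t\nu_*(s,\infty)\,ds.\tag{6.5}$$
Karamata's theorem [5] now shows that $v$ is regularly varying with index $3-\alpha$. When the variance is finite, necessarily $\alpha=2$, and $v(t)\sim\sigma^2t$ gives the same conclusion. Hence $v_\infty(t)=t^{2H}$. For $H=1$, the path $x_\infty$ is linear with slope $\beta+Z_1(1)$, which gives the two-point law.

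It remains to prove (3.6). We use two results on $Z_H$, for $H<1$ and $t\to\infty$. Molchan [20] proved that
$$\mathbb P\Big(\sup_{[0,t]}Z_H\le1\Big)=t^{-(1-H)+o(1)}.$$
By the small ball estimate of [21], $\mathbb P(\sup_{[0,t]}|Z_H|\le b-a)$ decays at least exponentially in $t$.

Let $P(\varepsilon)$ be the probability that $Z_H$ reaches $\varepsilon-(b-a)$ before $\varepsilon$. For small $\delta>0$ and small $\varepsilon$,
$$P(\varepsilon)\le\mathbb P\Big(\sup_{[0,\varepsilon^\delta]}Z_H\le\varepsilon\Big)+\mathbb P\Big(\sup_{[0,\varepsilon^\delta]}|Z_H|>\tfrac{b-a}2\Big),$$
$$P(\varepsilon)\ge\mathbb P\Big(\sup_{[0,\varepsilon^{-\delta}]}Z_H\le\tfrac\varepsilon2\Big)-\mathbb P\Big(\sup_{[0,\varepsilon^{-\delta}]}|Z_H|\le b-a\Big).$$
The last term in each line decays faster than any power of $\varepsilon$, by Gaussian concentration and the small ball estimate, respectively. By self-similarity, the other terms are $\varepsilon^{(1-H)(1/H\mp\delta)+o(1)}$. Hence $P(\varepsilon)=\varepsilon^{(1-H)/H+o(1)}$.

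By (3.3),
$$P(\varepsilon)\le\mathbb P(W_{H,0}(0)\le a+\varepsilon)\le P(2\varepsilon).$$
Together with the symmetry of $Z_H$, this proves (3.6). ∎

### 6.4. Proof of Theorem 3.3

Put $T_N=v^{-1}(N)$. If $v$ is regularly varying, then $v(T_Nt)/N\to t^{2H}$, where $2H\in[1,2]$ by (3.2). Theorem 3.1 gives statement (2) and identifies the limit.

Conversely, assume (2). Let $v_1,v_2$ be subsequential limits of $v(T_N\,\cdot)/N$, and let $Z^1,Z^2$ be the corresponding Gaussian processes. The function $v$ does not depend on $G^r$, and $G^r$ can be chosen with a density so that $b-a$ has any prescribed positive value. Taking $\gamma_N=\beta/T_N$, Theorem 3.1 shows that the law of
$$\Gamma(t\mapsto\beta t+Z^j(t))(0)-a$$
is the same for $j=1,2$, for every $\beta$ and every value of $b-a$.

Let $b-a\to\infty$ in (3.3). It follows that $\sup_{t\ge0}(\beta t+Z^j(t))$ has the same law for $j=1,2$. Taking $\beta=-\vartheta z$ with $\vartheta,z>0$, we see that
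$$\mathbb P\Big(\sup_{t\ge0}\frac{Z^j(t)}{1+\vartheta t}>z\Big)$$
does not depend on $j$.

The Gaussian process inside this supremum is almost surely bounded. To see this, apply the ergodic theorem to the oscillations of $Z^j$ on unit intervals. For a bounded centered Gaussian process with maximal variance $s^2$, the logarithm of the probability that its supremum exceeds $z$ is asymptotic to $-z^2/(2s^2)$ [19]. Therefore
$$\sup_{t\ge0}\frac{\sqrt{v_1(t)}}{1+\vartheta t}=\sup_{t\ge0}\frac{\sqrt{v_2(t)}}{1+\vartheta t}\qquad\text{for all }\vartheta>0.\tag{6.6}$$

Since $v''=2c$ is nonincreasing,
$$2v(t)v''(t)\le2\int_0^tv'(s)v''(s)\,ds\le v'(t)^2.$$
Thus $\sqrt v$ is concave, and so are $\sqrt{v_1}$ and $\sqrt{v_2}$. A nonnegative nondecreasing concave function on $(0,\infty)$ is the infimum of its affine majorants with positive slope and intercept. Hence (6.6) implies $v_1=v_2$.

We conclude that $v(T_Nt)/v(T_N)$ has a positive finite limit for every $t>0$. By convexity, $1\le T_{N+1}/T_N\le1+1/N$. The sequential criterion for monotone functions [5, Section 1.10] now shows that $v$ is regularly varying. ∎

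## 7. Concluding remarks

### 7.1. A counterexample (nonexistence of a limit)

The stationary distributions need not converge, even for Poisson arrivals of rate exactly $N\lambda$ and a bounded, decreasing service hazard rate.

Let $q_k=2^{-k^2}$ and $m_k=2^{4^k}$. Let $G^s$ be the mixture of exponential distributions with means $m_k$ and weights proportional to $q_k/m_k$. Its mean is finite and its variance is infinite. Up to the change of time unit that makes the mean $1$, (6.5) shows that $v'(t)$ is asymptotic to a constant multiple of
$$\sum_kq_km_k\big(1-e^{-t/m_k}\big).$$

Fix $s>0$ and let $k\to\infty$. At $t=s\sqrt{m_k}$, the sum is asymptotic to $sq_k\sqrt{m_k}$. At $t=skm_k$, it is asymptotic to $q_km_k$. Hence $v(sT)/v(T)$ tends to $s^2$ along one sequence of times $T$, and to $s$ along another.

Take any $G^r$ with a density and $a<b$, and let $N=\lceil v(T)\rceil$ along these two sequences. By Theorem 3.1, the law of $V^{(N)}(0)$ converges to $\frac12(\delta_a+\delta_b)$ along the first, and to the uniform distribution on $[a,b]$ along the second.

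### 7.2. The Markovian example

Section 7.2 of [14] considers Poisson arrivals of rate $N-1$, exponential service, and patience times bounded away from zero. Here $a=0<b$, $\beta=-1$ and $\sigma^2=2$. Theorems 3.1 and 3.2 give
$$X^{(N)}(0)/N\Rightarrow1+W,$$
where $W$ has density proportional to $e^{-w}$ on $[0,b]$. This agrees with the exact formula in [3].

It corrects the limit $1$ stated in [14]. The factor $(1-1/N)^{\varepsilon N}$ in the calculation there tends to $e^{-\varepsilon}$ rather than to $0$. The conclusion drawn there, that the limits in $N$ and $t$ cannot be interchanged, remains valid.

### 7.3. Scope of the results

The fourth moment condition on the arrivals is used to make local irregularities rare over times of order $N$. We have not determined whether two moments suffice. Arithmetic service distributions are excluded because Proposition 4.1 fails for them. Finally, the process limits concern the stationary queue. With infinite service variance, other initial conditions may affect the dynamics on the time scale $T_N$, and they are not treated here.
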